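\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ga}{{\mathfrak{a}}}
\newcommand{\gb}{{\mathfrak{b}}}
\newcommand{\gc}{{\mathfrak{c}}}
\newcommand{\gn}{{\mathfrak{n}}}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Sums of consecutive powers and CM fields]{Sums of three consecutive powers and descent in CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Patel and Siksek solved the equation $(x-1)^k+x^k+(x+1)^k=z^n$ for $k=5$ and $k=6$ by means of Frey--Hellegouarch curves and long computations with newforms. We prove their theorems by classical algebraic number theory. A descent in a CM field produces an element whose norm is known up to sign, and congruences show that it cannot have this norm. For $k=5$ the whole proof can be checked by hand. For $k=6$ the only machine input is the class number of one sextic field.
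\end{abstract}
\maketitle

\section{Introduction}

In 1850, Lebesgue \cite{Leb} solved $x^2+1=z^n$ by factoring over $\Z[i]$ and comparing powers of $2$. Equations $f(x)=z^n$ with $f$ of higher degree and $n$ unknown are usually attacked with much heavier tools: linear forms in logarithms, as in the work of Schinzel and Tijdeman \cite{ScTi}, or the modularity of elliptic curves. An example is
\begin{equation}\label{eqn:general}
(x-1)^k+x^k+(x+1)^k=z^n, \qquad x,~z,~n\in\Z, \quad n\ge 2.
\end{equation}
Cassels \cite{Cassels} treated $(k,n)=(3,2)$, and Zhang \cite{Zhang} treated $k=2$, $3$, $4$ for all $n$. Bennett, Patel and Siksek \cite{BPS} then proved the following two theorems.\footnote{In the arXiv version of \cite{BPS}, the condition $n\ge2$ is misprinted as $n\ge1$ in both statements.}

\begin{thm}\label{thm:main}
If $x$, $z$ and $n\ge2$ are integers with
\[
(x-1)^5+x^5+(x+1)^5=z^n,
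\]
then $x=z=0$.
\end{thm}

\begin{thm}\label{thm:2}
There are no integers $x$, $z$ and $n\ge2$ with
\[
(x-1)^6+x^6+(x+1)^6=z^n.
\]
\end{thm}

Their proofs rest on modularity, Ribet's level lowering and Mazur's isogeny theorem. For Theorem~\ref{thm:main} they compute the newforms at eight levels, the largest being $134400$; small exponents need in addition the integral points on eight elliptic curves and the solution of two Thue equations. For Theorem~\ref{thm:2} they compute Hecke polynomials of degree $4520$, and run a separate sieve for small exponents.

Theorem~\ref{thm:main} has since been extended to other arithmetic progressions by Bennett and Koutsianas \cite{BK} and by Das, Dey, Koutsianas and Tzanakis \cite{DDKT}, again by the modular method. For large exponents, the simplest argument we know of is that of \cite{BK}. It uses one family of Frey--Hellegouarch curves instead of two, but must still eliminate $269$ classes of newforms by computer. The exponents $3$ and $5$ are handled there by Chabauty methods.

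In this paper we prove Theorems~\ref{thm:main} and~\ref{thm:2} (though not these extensions) without the modular method, linear forms in logarithms or Chabauty methods. The starting point is that a non-zero root $\theta$ of the left side of \eqref{eqn:general} generates a CM field, in which $\overline{\theta}=-\theta$. If $n=2m+1$ is a prime not dividing the relative class number, then a solution gives
\[
\frac{x+\theta}{x-\theta}=\eta^n,
\]
with no unit factor. The norm of $\eta^{-m}+\dots+\eta^m$ from the real subfield is then $\pm y^{-m}$ for a divisor $y$ of $z$. Congruences at $2$, $3$ and $5$ rule this out, uniformly in $n$. For $k=5$ we show by hand that the only odd prime dividing the relative class number is $5$, so Theorem~\ref{thm:main} needs no computer. For $k=6$ we quote one machine-computed class number, which we have not recomputed.

Several of the ideas have earlier sources. The use of the relative class number comes from work on Catalan's equation by Schwarz \cite{Schwarz}, Bugeaud and Hanrot \cite{BH} and Mih\u{a}ilescu \cite{Mih}. The last of these, where the norm of a unit obtained by such a descent is expanded at a totally ramified prime, is the closest in method. Relative class numbers of cyclotomic fields are applied to sums of two consecutive powers in the recent preprint \cite{two}. Our $2$-adic comparison is modelled on Lebesgue's. The elementary reductions at the start of Section~\ref{sec:descent} are those of \cite{BPS}, and other debts are noted where they occur.

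\section{The cases $k=5$, $6$ and two CM fields}\label{sec:descent}

We may assume that $n=p$ is prime. Put $f(t)=g(t^2)$, where
\[
g(t)=\begin{cases}
3t^2+20t+10 & \text{if $k=5$},\\
3t^3+30t^2+30t+2 & \text{if $k=6$}.
\end{cases}
\]

For $k=5$, equation \eqref{eqn:general} reads $xf(x)=z^p$. We suppose throughout that $x\ne0$, and may then take $x>0$. Let $\alpha=\gcd(x,10)$. The integer $f(x)/\alpha$ is prime to $10x$, so both it and $\alpha x$ are $p$-th powers. In particular
\begin{equation}\label{eqn:x}
x=\alpha^{p-1}w^p, \qquad w\ge1.
\end{equation}

For $k=6$, the equation reads $f(x)=z^p$, and we put $\alpha=1$. Here $x$ is odd, since otherwise $f(x)\equiv2\pmod 4$. As $f(x)\equiv-1\pmod 3$, the exponent $p$ is odd and $z\equiv-1\pmod 3$.

In both cases, therefore,
\begin{equation}\label{eqn:y}
f(x)=\alpha y^p, \qquad y\ge1, \qquad \gcd(y,\,xf(0))=1,
\end{equation}
with $y=z$ if $k=6$. Since $f(1)=33$ or $65$, we also have
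\begin{equation}\label{eqn:mod8}
y\equiv1\pmod 8 \qquad\text{if $\alpha=1$ and $p$ is odd.}
\end{equation}

Let $\theta$ be a root of $f$, and put $K=\Q(\theta)$ and $F=\Q(\theta^2)$. The roots of $g$ are real and negative: for $k=5$ they are $(-10\pm\sqrt{70})/3$, and for $k=6$ the values of $g$ at $0$, $-1$, $-2$, $-9$ alternate in sign. Thus $K$ is a CM field with real subfield $F$, and $\overline\theta=-\theta$. We write $\Norm$ for the norm from $F$ to $\Q$.

The polynomial $f$ is Eisenstein at $2$, and also at $5$ when $k=5$. These primes are totally ramified in $K$, and $\theta$ is a uniformizer at the prime ideals $\fp_2$, $\fp_5$ above them. As $f$ is primitive with leading coefficient $3$, the denominator of $\theta$ is an ideal $\fq$ of norm $3$. So
\[
\theta\OO_K=\gn\fq^{-1}, \qquad
\gn=\begin{cases}\fp_2\fp_5 & \text{if $k=5$},\\ \fp_2 & \text{if $k=6$}.\end{cases}
\]
Complex conjugation fixes each prime dividing $\gn\fq$, and acts trivially on its residue field, which is a prime field. It follows that \emph{every unit $\varepsilon$ of $K$ is real}. Indeed, $\varepsilon/\overline\varepsilon$ is a root of unity by Kronecker's theorem. It is congruent to $1$ modulo $\fp_2$ and $\fq$, so its order is both a power of $2$ and a power of $3$.

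Let $C^-$ be the kernel of the norm map $\Cl(K)\to\Cl(F)$. This map is surjective because the quadratic extension $K/F$ is ramified \cite[Theorem 10.1]{Wash}. Hence the order of $C^-$ is the relative class number $h^-=h_K/h_F$.

For the rest of this section $p=2m+1$ is odd. Let $\sS_p$ be the group of $\mu\in K^*$ such that $\mu\overline\mu=1$ and $\mu\OO_K=\gc^p$ for some fractional ideal $\gc$.

\begin{lem}\label{lem:selmer}
The rule $\mu\mapsto[\gc]$ defines a homomorphism $\sS_p\to C^-[p]$ whose kernel consists of $p$-th powers in $K$. In particular, if $p\nmid h^-$ then every element of $\sS_p$ is a $p$-th power.
\end{lem}
\begin{proof}
Since $\mu\overline\mu=1$, the relative norm of $\gc$ is trivial, so $[\gc]\in C^-[p]$. If $\gc=\gamma\OO_K$, then $\mu/\gamma^p$ is a unit, hence real. Thus $\mu^2=\mu/\overline\mu=(\gamma/\overline\gamma)^p$. As $p$ is odd, $\mu$ is a $p$-th power.
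\end{proof}

\begin{lem}\label{lem:ideal}
We have $(x+\theta)\fq=\ga\gb^p$, where $\ga$ is the divisor of $\gn$ of norm $\alpha$, and $\gb$ is an integral ideal of norm $y$ prime to $\gn\fq$. Consequently
\[
\lambda=\frac{x+\theta}{x-\theta}
\]
generates the ideal $(\gb/\overline\gb)^p$ and belongs to $\sS_p$.
\end{lem}
\begin{proof}
The ideal $(x+\theta)\fq$ is integral, prime to $\fq$, and of norm $f(x)=\alpha y^p$. Its part above the primes dividing $f(0)$ is therefore $\ga$. Let $\ell$ be a prime dividing $y$, so that $\ell^2\mid g(x^2)$. If $\ell$ also divided $g'(x^2)$, then $\ell^2$ would divide the discriminant of $g(t+x^2)$, which is that of $g$. This is impossible: for $k=5$ the discriminant is $2^3\cdot5\cdot7$ and $y$ is odd, while for $k=6$ it is $2^2\cdot3^3\cdot3391$ and $y$ is prime to $6$.

Hence $\ell\nmid f'(x)=2xg'(x^2)$, and $-x$ is a simple root of $f$ modulo $\ell$. By Hensel's lemma, exactly one prime above $\ell$ divides $(x+\theta)\fq$, and it has norm $\ell$. Its exponent equals that of $\ell$ in $y^p$. This proves the first claim. The second follows because $\ga$ and $\fq$ are fixed by conjugation.
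\end{proof}

In the next two lemmas we suppose that $\lambda=\eta^p$ with $\eta\in K$. Then $\eta\overline\eta=1$ and $\eta\OO_K=\gb/\overline\gb$. Modulo a prime $\fp$ dividing $\gn\fq$ we have $\eta^2\equiv\eta\overline\eta=1$, and so
\begin{equation}\label{eqn:residue}
\eta\equiv\lambda\pmod{\fp} \qquad\text{for all $\fp\mid\gn\fq$.}
\end{equation}
We shall study the element
\[
U=\eta^{-m}+\eta^{-m+1}+\dots+\eta^m=\frac{\eta^p-1}{\eta^m(\eta-1)}\in F.
\]

\begin{lem}\label{lem:norm}
Exclude the case where $k=p=5$ and $5\nmid x$. Then $\Norm(U)=\pm y^{-m}$.
\end{lem}
\begin{proof}
The ideals $(\eta-1)\overline\gb$ and $(1+\eta+\dots+\eta^{p-1})\overline\gb^{\,p-1}$ are integral, and their product is
\[
(\lambda-1)\overline\gb^{\,p}=\frac{2\theta}{x-\theta}\,\overline\gb^{\,p}=2\gn\ga^{-1}.
\]
The only primes dividing this product are $\fp_2$ and, if $k=5$ and $5\nmid x$, the prime $\fp_5$. Modulo either of them $\eta\equiv\lambda\equiv1$, so that $1+\eta+\dots+\eta^{p-1}\equiv p\not\equiv0$. The second ideal is therefore trivial. Thus $U\OO_K=(\gb\overline\gb)^{-m}$, and taking norms gives $\Norm(U)^2=y^{-2m}$.
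\end{proof}

Let $v$ be the valuation at $\fp_2$, normalized by $v(2)=1$. Every $\fp_2$-adic unit $\xi$ is $1$ modulo $\fp_2$, so $v(\xi^j-1)=v(\xi-1)$ for odd $j$. If moreover $v(\xi-1)>1$, then $v(\xi^j+1)=1$ for all $j$, and repeated squaring gives
\begin{equation}\label{eqn:lte}
v(\xi^j-1)=v(\xi-1)+v(j) \qquad (j\ge1).
\end{equation}

\begin{lem}\label{lem:2adic}
If $x$ is odd, then $v(U-1)=v(2m)$. If $x$ is even, then
\[
v\bigl((-1)^mU-1\bigr)=v\bigl(2m(m+1)x^2/\theta^2\bigr).
\]
\end{lem}
\begin{proof}
If $x$ is odd, then $v(\eta-1)=v(\lambda-1)=v(2\theta)>1$. Apply \eqref{eqn:lte} to
\[
U-1=\frac{(\eta^m-1)(\eta^{m+1}+1)}{\eta^m(\eta-1)}.
\]
If $x$ is even, put $\xi=-\eta$. Then $v(\xi-1)=v(\lambda+1)=v(2x/\theta)>1$. Apply \eqref{eqn:lte} to
\begin{equation}\label{eqn:minus}
(-1)^mU-1=\frac{(\xi^m-1)(\xi^{m+1}-1)}{\xi^m(\xi+1)}.
\end{equation}
The factors $\eta^{m+1}+1$ in the first case and $\xi+1$ in the second have valuation $1$.
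\end{proof}

\section{The case $k=5$: the exponents $2$ and $5$}

In this section and the next two, $k=5$. We first remove the cases not covered by Lemma~\ref{lem:norm}. The reduction of $p=2$ to an elliptic curve of rank $0$ appears in \cite{BK} and \cite{DDKT}; we verify the rank by hand.

\begin{lem}\label{lem:p2}
The exponent $p$ is odd.
\end{lem}
\begin{proof}
Let $p=2$. For $\alpha=1$, $5$, $2$, equation \eqref{eqn:y} gives the impossible congruences $y^2\equiv3\pmod5$, $y^2\equiv2\pmod5$ and $y^2\equiv5\pmod8$ respectively. So $\alpha=10$ and $y^2=3000w^8+200w^4+1$. As $3201$ is not a square, $w>1$. By the Nagell--Lutz theorem, $(w^{-4},yw^{-6})$ is then a point of infinite order on
\[
E\;:\;Y^2=X^3+200X^2+3000X.
\]

We apply descent by $2$-isogeny \cite[Section III.6]{ST}. For $(a,b)=(200,3000)$ and for $(a,b)=(-400,28000)$, consider the squarefree $d\mid b$ such that
\[
Q=dr^4+ar^2s^2+(b/d)s^4
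\]
is a square for some coprime integers $r$, $s$. In each case these $d$ form a subgroup of $\Q^*/{\Q^*}^2$ containing the class of $b$, and the product of the two orders is $2^{2+\operatorname{rank}E(\Q)}$. It suffices to show that each group is generated by $b$.

Modulo $b$ we may take $5\nmid d$. Then $5\nmid r$, since otherwise $5^3$ exactly divides $Q$. Hence $d\equiv\pm1\pmod5$. In the second case we also need $d>0$. The non-trivial candidates are thus $d=-1$, $\pm6$ in the first case and $d=14$ in the second. Modulo $b$ we may replace them by $d=-1$, $\pm5$ and by $d=5$. If $r$ is odd, then $Q\equiv d\not\equiv1\pmod8$. If $r$ is even, then $Q\equiv8\pmod{16}$ in the first case, and $Q/16\equiv2$ or $3\pmod4$ in the second. So $Q$ is not a square, and $E(\Q)$ has rank $0$, a contradiction.
\end{proof}

The next proof imitates the classical treatment of $Y^2=X^3+7$.

\begin{lem}\label{lem:p5}
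If $p=5$, then $\alpha=10$.
\end{lem}
\begin{proof}
If $\alpha=5$, then $y^5\equiv2\pmod{25}$, which is impossible. Suppose that $\alpha=1$ or $2$, and put $r=2\alpha^3w^4$. By \eqref{eqn:x} and \eqref{eqn:y},
\begin{equation}\label{eqn:p5}
\alpha(y^5+r^5)=f(x)+32x^4=(5x^2)^2+10(x^2+1)^2.
\end{equation}
Thus $r\equiv-y\pmod5$, whence
\[
y^4-y^3r+y^2r^2-yr^3+r^4=5D, \qquad D\equiv y^4\equiv1\pmod5.
\]
The integer $D$ is positive, odd, and divides the right side of \eqref{eqn:p5}. It is therefore prime to $x^2+1$, and $-10$ is a square modulo $D$.

If $\alpha=1$, then $y\equiv1$ and $r\equiv2\pmod8$, so $D\equiv7\pmod8$. If $\alpha=2$, then $8\mid r$, so $D\equiv5\pmod8$. Either way
$\left(\frac{-10}{D}\right)=\left(\frac{-2}{D}\right)\left(\frac{D}{5}\right)=-1$, a contradiction.
\end{proof}

\section{The case $k=5$: the relative class number}

Here $F=\Q(\sqrt{70})$ and $\theta^2\OO_F=\fl_2\fl_5\fl_3^{-1}$, with $\fl_i$ a prime of norm $i$. So $K/F$ has relative discriminant $4\fl_2\fl_3\fl_5$, of norm $480$. The discriminants of $K$ and $F$ therefore satisfy $d_K/d_F=280\cdot480=134400$. We show that $h^-$ is a multiple of $20$ smaller than $60$.

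\begin{lem}\label{lem:lower}
The element $\lambda_0=(1+2\theta)/(1-2\theta)$ lies in $\sS_5$, and $\lambda_0^j$ is a fifth power modulo $\fp_5^2$ only if $5\mid j$. Moreover, $20\mid h^-$.
\end{lem}
\begin{proof}
The ideal $(1+2\theta)\fq$ has norm $16f(1/2)=3^5$; this reflects the solution $(-1)^5+1^5+3^5=3^5$ noted in \cite{BK}. Since $-1/2$ is a simple root of $f$ modulo $3$, the ideal is a fifth power, as in Lemma~\ref{lem:ideal}. So $\lambda_0\in\sS_5$. Modulo $\fp_5^2$, every fifth power is congruent to a rational integer, whereas $\lambda_0^j\equiv1+4j\theta$. This proves the first claim, and Lemma~\ref{lem:selmer} gives $5\mid h^-$.

Chevalley's formula \cite[Chapter 13, Lemma 4.1]{Lang} states that for a quadratic extension $K/F$ ramified at $t$ places, the Galois-invariant subgroup of $\Cl(K)$ has order
\[
\frac{2^{t-1}h_F}{[\OO_F^*:\OO_F^*\cap N_{K/F}K^*]}.
\]
Here $t=5$, counting the two real places, and the denominator divides $[\OO_F^*:{\OO_F^*}^2]=4$. Hence $4\mid h^-$.
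\end{proof}

For the upper bound we use a standard rapidly convergent series, as in Louboutin's method for computing relative class numbers \cite{Lou}.

\begin{lem}\label{lem:upper}
We have $h^-<60$.
\end{lem}
\begin{proof}
Let $\chi$ be the quadratic character of $K/F$, and write
\[
L(s)=L(s,\chi)=\zeta_K(s)/\zeta_F(s)=\sum_{j\ge1}a_jj^{-s}, \qquad A=\sqrt{134400}/\pi<116.7.
\]
The function $\Lambda(s)=A^s\,\Gamma(\frac{s+1}{2})^2L(s)$ is entire, bounded in vertical strips, and equal to $\Lambda(1-s)$; see \cite[Chapter VII]{Neu}. As $K$ and $F$ have the same units, the analytic class number formula gives $h^-=AL(1)/(2\pi)$. It suffices to prove that $L(1)<3$.

The Mellin transform of the Bessel function $K_0$ gives
\[
\Gamma\Bigl(\frac{s+1}{2}\Bigr)^2=4\int_0^\infty\!\!\int_0^\infty e^{-2t\cosh u}\,t^s\,du\,dt.
\]
Hence $\Lambda(s)=\int_0^\infty\Theta(t)t^{s-1}\,dt$, where
\[
\Theta(t)=\sum_{j\ge1}a_j\,\frac{4jt}{A}\int_0^\infty e^{-rt}\,du, \qquad r=\frac{2j\cosh u}{A}.
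\]
The functional equation says that $\Theta(1/t)=t\Theta(t)$. So $\Lambda(1)=\int_1^\infty\Theta(t)(1+1/t)\,dt$, and integrating over $t$ yields
\begin{equation}\label{eqn:series}
L(1)=\sum_{j\ge1}\frac{a_jW_j}{j}, \qquad W_j=\int_0^\infty(1+2r)e^{-r}\,\frac{du}{\cosh^2u}.
\end{equation}
For $r>0$ we have $(1+2r)e^{-r}<1.22$ and $r(1+2r)e^{-r}<1.37$, the maxima being at $r=1/2$ and $r=(3+\sqrt{17})/4$. The integrals of $1/\cosh^{2}u$ and $1/\cosh^{3}u$ are $1$ and $\pi/4$. Therefore
\[
0<W_j<\min(1.22,\;63/j).
\]

Next we describe the Euler factors of $L(s)$. At an unramified prime of $F$, the value of $\chi$ is the quadratic residue symbol of $\theta^2$. The roots of $g$ are $1$ modulo $3$, the non-residue $-1$ modulo $7$, and the non-residues $6$ and $10$ modulo $17$. So the factors at $2$, $3$, $5$, $7$, $17$ are
\[
1,\qquad (1-3^{-s})^{-1},\qquad 1,\qquad (1+7^{-s})^{-1},\qquad (1+17^{-s})^{-2}.
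\]
Since $\Norm(\theta^2)=10/3$, the factor at a prime $\ell\ge11$ is $(1\pm\ell^{-2s})^{-1}$ unless $70$ and $30$ are both squares modulo $\ell$. In the range $11\le\ell<83$, the number $70$ is a square only modulo $11$, $17$, $23$, $31$, $37$, $53$, $61$, $73$. Among these, $30$ is a square only modulo $17$ and $37$.

Consider the Euler product for $S=\sum_{3\nmid j}|a_j|j^{-2}$. A prime $\ell\ge11$ other than $17$ and $37$ contributes at most $(1-N^{-2})^{-2}$, where $N=\ell^2$ if $\ell<83$ and $N=\ell$ otherwise. These $N$ are distinct odd integers, each at least $83$. Their total contribution is thus at most $\prod_{N\ge82}(1-N^{-2})^{-1}=82/81$, and
\[
S\le\frac{49}{48}\Bigl(\frac{289}{288}\Bigr)^2\Bigl(\frac{1369}{1368}\Bigr)^2\,\frac{82}{81}<1.043.
\]
In \eqref{eqn:series} write $j=3^ij'$ with $3\nmid j'$, so that $a_j=a_{j'}$. Use $W_j<1.22$ when $j'=1$, discard the negative terms with $j'=7$ or $17$, and use $W_j<63/j$ for the rest. This gives
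\[
L(1)<1.22\cdot\frac32+63\cdot\frac98\Bigl(S-1-\frac1{49}-\frac2{289}\Bigr)<1.83+71\cdot0.016<3. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:p2}, $p=2m+1$ is odd. By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $h^-=20$ or $40$.

We claim that $\lambda$ is a $p$-th power in $K$. For $p\ne5$ this follows from Lemmas~\ref{lem:selmer} and~\ref{lem:ideal}. For $p=5$, the group $C^-[5]$ has order $5$ and is generated by the image of $\lambda_0$, so $\lambda$ is $\lambda_0^j$ times a fifth power for some $j$. But $5\mid x$ by Lemma~\ref{lem:p5}, so $\lambda\equiv-1\pmod{\fp_5^2}$. Lemma~\ref{lem:lower} now gives $5\mid j$, which proves the claim.

Write $\lambda=\eta^p$ and define $U$ as in Section~\ref{sec:descent}. Lemmas~\ref{lem:norm} and~\ref{lem:p5} give
\begin{equation}\label{eqn:key}
\Norm(U)=\pm y^{-m}.
\end{equation}
We contradict this in three cases. In the first two we use the fact that, for $c\in4\Z$ and $r$, $s\in\Z_2$,
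\begin{equation}\label{eqn:quad}
\Norm\bigl(1+c(r+s\sqrt{70})\bigr)\equiv1+2cr \pmod{4c\Z_2}.
\end{equation}

\medskip
\noindent\textbf{Case $\alpha=1$.}
Here $p\ne5$. By \eqref{eqn:residue} we have $\eta\equiv1$ and $U\equiv p\pmod{\fp_5}$, so $\Norm(U)\equiv p^2\equiv\pm1\pmod5$. Since $y^p\equiv3\pmod5$, we have $y\equiv\pm2\pmod5$. So \eqref{eqn:key} forces $m$ to be even.

By Lemma~\ref{lem:2adic}, $U=1+2m(r+s\sqrt{70})$ with $r$, $s\in\Z_2$ and $r$ odd. Now \eqref{eqn:quad} gives
\[
\Norm(U)\equiv1+4m\pmod{8m\Z_2}.
\]
But $y^m\equiv1\pmod{8m\Z_2}$ by \eqref{eqn:mod8} and \eqref{eqn:lte}. This contradicts \eqref{eqn:key} for either sign.

\medskip
\noindent\textbf{Case $\alpha=2$ or $10$.}
Here $4\mid x$ by \eqref{eqn:x}. Put $c=m(m+1)x^2$. As $v(2/\theta^2)=1/2$, Lemma~\ref{lem:2adic} gives $(-1)^mU=1+c(r+s\sqrt{70})$ with $r$, $s\in\Z_2$ and $r$ even. By \eqref{eqn:quad},
\[
\Norm(U)\equiv1\pmod{4mx^2\Z_2}.
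\]
On the other hand,
\[
y^p-1=\begin{cases}
4+10x^2+3x^4/2 & \text{if $\alpha=2$},\\
2x^2(1+3x^2/20) & \text{if $\alpha=10$},
\end{cases}
\]
so $2\le v(y-1)\le v(2x^2)$. The lower bound shows that the sign in \eqref{eqn:key} is $+$. The upper bound and \eqref{eqn:lte} give $v(y^m-1)\le v(2mx^2)$, a contradiction.

\medskip
\noindent\textbf{Case $\alpha=5$.}
Again $p\ne5$. We work locally at $\fp_5$ and put $\xi=-\eta$. By \eqref{eqn:residue}, $\xi\equiv1\pmod{\fp_5}$, so $(\xi^p-1)/(\xi-1)\equiv p$ is a unit. As $\xi^p-1=-2x/(x-\theta)$, it follows that $x/\theta$ divides $\xi-1$. The identity \eqref{eqn:minus} then shows that $(-1)^mU-1$ is divisible by $x^2/\theta^2$, and hence by $5^{p-1}$. Thus $y^m\equiv\pm1\pmod{5^{p-1}}$ by \eqref{eqn:key}. However, $y^p=2+4x^2+3x^4/5\equiv2\pmod{5^{p-1}}$. So
\[
2^m\equiv\pm1\pmod{5^{2m}},
\]
which is impossible because $0<2^m\mp1<5^{2m}$. This completes the proof. \qed

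\section{Proof of Theorem~\ref{thm:2}}

Now let $k=6$. We need one numerical fact: \emph{the field $K$, generated by the root $3\theta$ of $t^6+90t^4+810t^2+486$, has class number $288=2^5\cdot3^2$.} This is a routine machine computation, whose result is recorded in \cite[Section 7]{BPS}.

We saw that $p=2m+1$ is odd. Also $f(x)\equiv2$ or $3\pmod7$, so $f(x)$ is not a cube. Hence $p\ge5$ and $p\nmid h^-$. By Lemmas~\ref{lem:selmer}--\ref{lem:norm}, $\lambda=\eta^p$ and $\Norm(U)=\pm y^{-m}$.

We first find the sign. The reciprocal polynomial of $f$ is Eisenstein at $3$, so $3\OO_K=\fq^6$. By \eqref{eqn:residue}, $\eta\equiv\lambda\equiv-1\pmod\fq$, and so $U\equiv(-1)^m\pmod\fq$. Thus $\Norm(U)\equiv(-1)^m\pmod3$. Since $y\equiv-1\pmod3$, the sign is $+$. Now \eqref{eqn:mod8} and \eqref{eqn:lte} give
\[
\Norm(U)=y^{-m}\equiv1\pmod{4m\Z_2}.
\]
On the other hand, $x$ is odd, so Lemma~\ref{lem:2adic} gives $U=1+2mu$ with $v(u)=0$. As $2$ is totally ramified in the cubic field $F$, we have $\Tr_{F/\Q}(u)\equiv3\pmod{2\Z_2}$. Therefore
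\[
\Norm(U)\equiv1+2m\Tr_{F/\Q}(u)\equiv1+2m\pmod{4m\Z_2},
\]
a contradiction. \qed

\section{The equation for larger values of $k$}

CM fields arise for every $k$. If $t=i\cot\phi$, then
\[
(t-1)^k+t^k+(t+1)^k=\Bigl(\frac{i}{\sin\phi}\Bigr)^k\bigl(2\cos k\phi+\cos^k\phi\bigr).
\]
The last factor has sign $(-1)^j$ at $\phi=j\pi/k$, so it has $k$ zeros in $(0,\pi)$. All roots of the left side therefore lie on the imaginary axis, and each non-zero root generates a CM field with $\overline\theta=-\theta$. In particular the squares of the roots are real, as was observed in \cite[Section 10]{BPS} for $7\le k\le50$. The remaining steps of our proof depend on the ramification and the relative class number of these fields, and we make no claim about the solutions of \eqref{eqn:general} for $k\ge7$.

\end{document}
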